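# Consistent and minimax optimal inter-regional correlation estimators for functional magnetic resonance imaging

Claude

*Autonomous unpublished manuscript*

## Abstract

Functional connectivity between two brain regions can be defined as the correlation of their latent signals. In the spatial model of Achard, Coeurjolly, Lafaye de Micheaux, Lbath and Richiardi, this correlation is obscured by local noise, global noise and imperfect correlation within regions. Each of the nine estimators they study converges to a distorted version of it. Those that remove the global noise also need two regions known to be disconnected.

We show that all three distortions can be removed in the same model, without disconnected regions. A closed-form estimator converges to the true correlations under an explicit condition, which is also necessary at every non-degenerate parameter. We give its asymptotic variance and an efficient version for Gaussian data.

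We then determine the minimax risk up to constants. Let $T$ be the number of time points, $N$ the number of voxels, $h$ the spread of the regional signal variances and $\kappa$ the variation of the intra-correlation with distance. Under mild conditions on the parcellation, the rate is $1/(h\kappa\sqrt T)$ with bounded fourth moments. For three-dimensional Gaussian data it is $(1+1/(\kappa\sqrt N))/(h\sqrt T)$. One estimator attains both rates, with no assumption of spatial mixing or sparsity.

## 1. Introduction

In functional magnetic resonance imaging (fMRI), a time series is recorded at each voxel, while connectivity is studied between regions. The usual estimate is the correlation of two regional averages. Achard et al. (2020) computed the almost sure limits of this estimator and of eight alternatives in a nonparametric spatial model. Their most robust estimators converge to the target divided by an unknown intra-regional correlation. They left asymptotic variances for future work.

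*Measurement error* can be corrected with replicates (Bergholm et al., 2010). Wang and Shi (2024) obtain consistent, asymptotically normal estimators of correlations between groups when variables of one group share the same latent signal and have uncorrelated errors. Voxels are not replicates in this sense, because their signals differ.

*Intra-regional dependence* is treated by Lbath et al. (2023), who average over clusters of highly correlated voxels. Their limit still depends on the noise and on the within-cluster correlation. Liu et al. (2022) obtain likelihood inference from a Gaussian mixed model with parametric Matérn kernels. Neither model has a global noise.

*Differences in variance* between regions are what we exploit. That such differences can identify a model is a known principle in econometrics (Rigobon, 2003). One of our estimators also borrows the leave-one-out idea of jackknife instrumental variables (Angrist et al., 1999).

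In this paper, we determine when the inter-regional correlation can be recovered in the model of Achard et al., and how accurately. We recall the model, define two estimators and state their properties. The proofs are in the appendices.

## 2. Materials and Methods

### 2.1. Definition of the spatial model

We use the model of Achard et al. (2020, Section 2.1). A set of $N$ voxels of $\mathbb Z^d$ is partitioned into regions $\mathcal R_1,\dots,\mathcal R_J$, with $J\ge2$. In fMRI, $d=3$. We observe

$$Y_i(t)=X_i(t)+\varepsilon_i(t)+e(t),\qquad t=1,\dots,T.\tag{1}$$

The signal $X$, the local noise $\varepsilon$ and the global noise $e$ are centered, square integrable, mutually independent and i.i.d. in time. Let $|\cdot|$ be the uniform norm. For $i\in\mathcal R_j$ and $i'\in\mathcal R_{j'}$,

$$\mathrm E[X_iX_{i'}]=\begin{cases}\sigma_j^2\rho_{|i-i'|},&j=j',\\ \sigma_j\sigma_{j'}r_{jj'},&j\ne j',\end{cases}\qquad \mathrm E[\varepsilon_i\varepsilon_{i'}]=\begin{cases}\sigma_\varepsilon^2\eta_{|i-i'|},&j=j',\\0,&j\ne j',\end{cases}$$

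and $\mathrm E[e^2]=\sigma_e^2$. Here $\sigma_j>0$, $\rho_0=\eta_0=1$, $\rho_\delta\in(0,1]$, and $\eta_\delta=0$ for $\delta\ge p$, where $p\ge1$ is known.

The targets are the inter-correlations $r_{jj'}$. The variances and the functions $\rho$ and $\eta$ are unknown. A parameter is *non-degenerate* if $\sigma_e>0$ and the covariance matrices of $X(t)$ and $\varepsilon(t)$ are positive definite.

### 2.2. Inter-correlation: notation and properties

Put

$$a_j=\sigma_j^2,\qquad g=\sigma_e^2,\qquad u=\sigma_\varepsilon^2+\sigma_e^2,\qquad \nu_\delta=\sigma_\varepsilon^2\eta_\delta.$$

A distance $\delta$ *occurs* in a region if two of its voxels are at distance $\delta$. We use three spatial averages:

- $V_j(t)$, the average of $Y_i(t)^2$ over $\mathcal R_j$;
- $C_{j,\delta}(t)$, the average of $Y_i(t)Y_{i'}(t)$ over pairs of $\mathcal R_j$ at distance $\delta$;
- $M_{jj'}(t)$, the average of $Y_i(t)Y_{i'}(t)$ over $\mathcal R_j\times\mathcal R_{j'}$.

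A hat on such a statistic denotes its average over time. For $\delta\ge p$ and $j\ne j'$, the expectations are

$$v_j=a_j+u,\qquad c_{j,\delta}=a_j\rho_\delta+g,\qquad m_{jj'}=\sqrt{a_ja_{j'}}\,r_{jj'}+g.\tag{2}$$

It is therefore enough to estimate the two numbers $g$ and $u$. Both of our estimators have the form

$$\widehat r_{jj'}=\frac{\widehat M_{jj'}-\widehat g}{\sqrt{(\widehat V_j-\widehat u)(\widehat V_{j'}-\widehat u)}}.\tag{3}$$

We truncate this value to $[-1,1]$, and set it to $0$ if it is undefined.

### 2.3. Existing inter-correlation estimators

Table 1 of Achard et al. (2020) gives nine limits. Those of the methods CA, AC, ℓCA, R and ℓR depend on the global noise. Those of D and ℓD depend on the local noise.

The methods RD and ℓRD remove both noises, using two regions uncorrelated with each other and with all the others. The limit of RD is $r_{jj'}/\rho_\delta$ for a chosen $\delta\ge p$. For ℓRD, $\rho_\delta$ is replaced by an average $\bar\rho$ over two neighbourhoods.

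### 2.4. Novel estimators: removing the intra-correlation and both noises

#### 2.4.1. Least squares across regions (method LS)

Suppose that $\delta\ge p$ occurs in both $\mathcal R_k$ and $\mathcal R_l$. By (2), the products $(v_k-u)(c_{l,\delta}-g)$ and $(v_l-u)(c_{k,\delta}-g)$ both equal $a_ka_l\rho_\delta$. The term $ug$ cancels in their difference, which leaves a linear equation:

$$(v_k-v_l)\,g-(c_{k,\delta}-c_{l,\delta})\,u=v_kc_{l,\delta}-v_lc_{k,\delta}.\tag{4}$$

Collect these equations, for $k<l$ and all such $\delta$, as $A(g,u)^\top=y$. Replace expectations by time averages to obtain $\widehat A$ and $\widehat y$. The estimator $\widehat r^{\,\rm LS}$ is (3) with

$$(\widehat g,\widehat u)^\top=(\widehat A^\top\widehat A)^{-1}\widehat A^\top\widehat y.$$

#### 2.4.2. Mixed differences (method MD)

The second estimator is designed to remain optimal when the numbers of voxels and regions are large compared with $T$. Fix an integer $q>p$ and let

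$$E_j=\{x:\ x+\{0,\dots,q+1\}^d\subset\mathcal R_j\},\qquad n_j=\#E_j,\qquad n=\sum_jn_j,\qquad \pi_j=\frac{n_j}{n}.$$

We assume $n\ge1$. Regions with $n_j=0$ are omitted from weighted sums, but (3) still estimates their inter-correlations. The weighted covariance of two vectors indexed by regions is

$$\langle w,w'\rangle=\sum_j\pi_jw_jw'_j-\Big(\sum_j\pi_jw_j\Big)\Big(\sum_j\pi_jw'_j\Big).$$

Write $\mathbf 1$ for a vector of ones and $\mathbf e_i$ for the coordinate vectors. For $d\ge2$ and $p\le k<q$, define

$$Z_x(t)=\sum_{z\in\{0,1\}^d}(-1)^{z_1+\dots+z_d}\,Y_{x+z}(t),\qquad D_{j,k}(t)=-\frac1{n_j}\sum_{x\in E_j}Z_x(t)Z_{x+k\mathbf 1+\mathbf e_1}(t).$$

For $d=1$, let $D_{j,k}$ be the average of $Y_x(Y_{x+k}-Y_{x+k+1})$ over $E_j$. The vector $D_j=(D_{j,k})_{p\le k<q}$ satisfies (Appendix C)

$$\mathrm E D_j(t)=a_j\beta,\qquad \beta=(\rho_k-\rho_{k+1})_{p\le k<q}.\tag{5}$$

For $F_j$ equal to $V_j$, $C_{j,p}$ or (coordinatewise) $D_j$, put

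$$S_F=\frac1{T(T-1)}\sum_{s\ne t}\langle V(s),F(t)\rangle.$$

Then set

$$\widehat\rho=\frac{S_C}{S_V},\qquad \widehat\beta=\frac{S_D}{S_V},\qquad \widehat a_*=\frac{\widehat\beta^\top\sum_j\pi_j\widehat D_j}{\|\widehat\beta\|^2},$$

where $\|\cdot\|$ is the Euclidean norm. The last quantity estimates $\sum_j\pi_ja_j$. The estimator $\widehat r^{\,\rm MD}$ is (3) with

$$\widehat u=\sum_j\pi_j\widehat V_j-\widehat a_*,\qquad \widehat g=\sum_j\pi_j\widehat C_{j,p}-\widehat\rho\,\widehat a_*.$$

### 2.5. Summary of estimators

| Estimator | Limit | Needs disconnected regions | Accuracy guarantee |
|---|---|---|---|
| RD | $r_{jj'}/\rho_\delta$ | yes | not given |
| ℓRD | $r_{jj'}/\bar\rho$ | yes | not given |
| LS | $r_{jj'}$ (Theorem 1) | no | explicit asymptotic variance |
| MD | $r_{jj'}$ (Theorem 3) | no | minimax rate at every $T\ge2$ |

### 2.6. Evaluation and metrics

Fix $\mu\ge100$. For $h,\kappa>0$, let $\mathcal P(h,\kappa)$ be the class of all models (1) such that

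$$\min_ja_j\ge1,\qquad \max_i\mathrm E Y_i(t)^4\le\mu,\qquad \langle a,a\rangle\ge h^2,\qquad \|\beta\|\ge\kappa.$$

Let $\mathcal G(h,\kappa)$ be its Gaussian subclass. For a fixed pair $j\ne j'$, the risk over a class $\mathcal F$ is

$$\mathrm{Risk}(\widehat r,\mathcal F)=\sup_{\mathcal F}\big(\mathrm E|\widehat r_{jj'}-r_{jj'}|^2\big)^{1/2}.$$

We define $\mathrm{Risk}_\infty$ in the same way, with the error $\max_{j\ne j'}|\widehat r_{jj'}-r_{jj'}|$.

Throughout, $K$ denotes positive constants that depend only on $d,p,q,\mu$. In particular, they do not depend on the number, sizes or shapes of the regions.

## 3. Results

### 3.1. Identifiability and consistency

Call a distance $\delta\ge p$ *informative* if it occurs in two regions with different signal variances. Let

$$\Lambda=\{\rho_\delta:\ \delta\text{ is informative}\}.$$

**Theorem 1.**

*(i) If $\#\Lambda\ge2$, then $\widehat r^{\,\rm LS}_{jj'}\to r_{jj'}$ almost surely as $T\to\infty$, for all $j\ne j'$.*

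*(ii) At a non-degenerate parameter, the covariance of $Y(t)$ determines $r_{jj'}$ if and only if either $\#\Lambda\ge2$, or $a_j=a_{j'}$ and $r_{jj'}\in\Lambda$.*

*(iii) If a non-degenerate parameter has $\#\Lambda\le1$, then no estimator of the matrix $(r_{jj'})$ is consistent on a neighbourhood of it, even for Gaussian data.*

Thus one pair of regions suffices to recover every inter-correlation. The two regions must have different variances and share two distances $\delta,\delta'\ge p$ with $\rho_\delta\ne\rho_{\delta'}$.

### 3.2. Asymptotic variance and efficiency

Let $W$ be the random vector indexed by the equations (4), with entries

$$W_{kl\delta}=a_k(C_{l,\delta}-\rho_\delta V_l)-a_l(C_{k,\delta}-\rho_\delta V_k),$$

all evaluated at one time point. When $\#\Lambda\ge2$, put $(\psi_g,\psi_u)^\top=(A^\top A)^{-1}A^\top W$.

**Theorem 2.** *Assume $\#\Lambda\ge2$.*

*(i) If fourth moments are finite and $|r_{jj'}|<1$, then $\sqrt T(\widehat r^{\,\rm LS}_{jj'}-r_{jj'})$ converges to a centered normal law with variance*

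$$\mathrm{Var}\left[\frac{M_{jj'}-\psi_g}{\sqrt{a_ja_{j'}}}-\frac{r_{jj'}}2\left(\frac{V_j-\psi_u}{a_j}+\frac{V_{j'}-\psi_u}{a_{j'}}\right)\right].$$

*(ii) Suppose that the data are Gaussian, the parameter is non-degenerate and each region is connected by steps of length one. Then the Fisher information is invertible, and one scoring step from method LS (Appendix B) attains the Cramér–Rao bound asymptotically.*

### 3.3. Minimax risk

**Theorem 3 (upper bounds).** *Let $T\ge2$ and $h,\kappa>0$. For every parcellation with $n\ge1$ and every pair of regions,*

$$\mathrm{Risk}(\widehat r^{\,\rm MD},\mathcal P(h,\kappa))\le K\min\Big\{1,\ \frac1{h\kappa\sqrt T}\Big\}.\tag{6}$$

*If $d\ge3$, or if $d=2$ and the regions are rectangles, then also*

$$\mathrm{Risk}(\widehat r^{\,\rm MD},\mathcal G(h,\kappa))\le K\min\Big\{1,\ \frac1{h\sqrt T}+\frac1{h\kappa\sqrt{nT}}\Big\},\tag{7}$$

$$\mathrm{Risk}_\infty(\widehat r^{\,\rm MD},\mathcal G(h,\kappa))\le K\min\Big\{1,\ \sqrt{\frac{\log J}T}+\frac1{h\sqrt T}+\frac1{h\kappa\sqrt{nT}}\Big\}.\tag{8}$$

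The estimator uses neither $h$ nor $\kappa$, and does not need to know whether the data are Gaussian.

**Theorem 4 (lower bounds).** *Assume $\max_j\pi_j\le2/3$, $h\le1/3$ and $\kappa\le1/(12(2p+1)^d)$.*

*(i) For every $d$, every estimator and every pair of regions, the reverse inequalities to (6), (7) and (8) hold with $1/K$ in place of $K$ and $N$ in place of $n$.*

*(ii) For $d=1$, there are arbitrarily large parcellations with $n\ge N/(q+2)$ on which every estimator satisfies*

$$\mathrm{Risk}(\widehat r,\mathcal G(h,\kappa))\ge K^{-1}\min\{1,\ 1/(h\kappa\sqrt T)\}.$$

Under these assumptions, (6) is the minimax rate. So are (7) and (8) whenever $n$ is at least a fixed fraction of $N$. Part (ii) shows that (7) cannot hold in dimension one.

## 4. Discussion

### 4.1. The remaining bias can be removed

The factor $1/\rho_\delta$ in the limit of RD is avoidable, and so is the use of disconnected regions. Some difference between signal variances is unavoidable: if they are all equal, then $\Lambda$ is empty and no inter-correlation is identified at a non-degenerate parameter.

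### 4.2. What additional voxels provide

With only a fourth moment bound, additional voxels do not improve the worst-case rate. For Gaussian data they compensate for a nearly flat intra-correlation, and the rate no longer depends on $\kappa$ once $n\ge\kappa^{-2}$.

Such a gain usually requires a mixing assumption. Here it follows from the model, because isotropy for the uniform norm forces the mixed differences to be weakly correlated (Proposition C.1). This is related in spirit to the theorem of Misiewicz (1989) that continuous positive definite functions of the uniform norm on $\mathbb R^d$, $d\ge3$, are constant. Our proof does not use that theorem, and it applies to finite regions of any shape.

### 4.3. Limitations

Both estimators rely on $\rho$ and the noise variances being common to all regions, as the model stipulates. If each region has its own function $\rho$, the construction of Appendix A applies with any $\lambda$, and no inter-correlation is identified at a non-degenerate parameter.

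The bounds (7) and (8) use the uniform norm. We have not established them for Euclidean isotropy, or for non-rectangular regions when $d=2$. The constants are not optimized, and we have not evaluated the estimators on recorded data.

## Appendix A. Identifiability and consistency of $\widehat r^{\,\rm LS}$

*Proof of Theorem 1.* By (2), the rows of $A$ are $(a_k-a_l)(1,-\rho_\delta)$. Hence $A$ has rank two exactly when $\#\Lambda\ge2$. In that case the covariance of $Y$ determines $(g,u)$ through (4), and then every $r_{jj'}$ through (2). The strong law of large numbers and continuity give (i).

Now take a non-degenerate parameter with $\#\Lambda\le1$. Let $\lambda$ be the element of $\Lambda$, or $\lambda=2$ if $\Lambda$ is empty. For small $s$, define

$$a_j(s)=a_j+s,\qquad g(s)=g-\lambda s,\qquad r_{jj'}(s)=\frac{\sqrt{a_ja_{j'}}\,r_{jj'}+\lambda s}{\sqrt{(a_j+s)(a_{j'}+s)}}.\tag{9}$$

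The remaining parameters are defined according to the distance.

- If $0\le\delta<p$, keep $\rho_\delta$ and put $\nu_\delta(s)=\nu_\delta+(\lambda-\rho_\delta)s$.
- If $\delta$ is informative, keep $\rho_\delta=\lambda$.
- If $\delta\ge p$ occurs but is not informative, all regions in which it occurs have the same variance $a$. Put $\rho_\delta(s)=(a\rho_\delta+\lambda s)/(a+s)$.

In each case the within-region covariance $a_j\rho_\delta+\nu_\delta+g$ is unchanged. So is $m_{jj'}$. By non-degeneracy, these parameters satisfy all the constraints of the model for small $s$. For Gaussian data they give the same law of the observations.

The function $r_{jj'}(s)$ is analytic near zero. If it is constant, then

$$\big(\sqrt{a_ja_{j'}}\,r_{jj'}+\lambda s\big)^2=r_{jj'}^2(a_j+s)(a_{j'}+s)$$

as polynomials. Since $\lambda>0$, the right side must have a double root, so $a_j=a_{j'}$. Then (9) gives $r_{jj'}=\lambda$. This proves necessity in (ii).

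Conversely, suppose that $\Lambda=\{\lambda\}$, $a_j=a_{j'}$ and $r_{jj'}=\lambda$. By (4), any parameter with the same covariance has $(g',u')=(g-\lambda s,u-s)$ for some $s$. Its inter-correlation is then given by (9), and equals $\lambda$. This completes (ii).

For (iii), at least one function $r_{jj'}(s)$ is non-constant. If $\Lambda$ is empty, all are. Otherwise there is a pair with $a_j\ne a_{j'}$. ∎

## Appendix B. Asymptotic normality and efficiency

*Proof of Theorem 2.* (i) The entries of $\widehat y-\widehat A(g,u)^\top$ are

$$(\widehat V_k-u)(\widehat C_{l,\delta}-g)-(\widehat V_l-u)(\widehat C_{k,\delta}-g)=\widehat W_{kl\delta}-\mathrm EW_{kl\delta}+O_P(T^{-1}).$$

Hence, up to $O_P(T^{-1})$, the vector $(\widehat g-g,\widehat u-u)$ is the centered time average of $(\psi_g,\psi_u)$. Linearizing (3) and applying the central limit theorem gives the result.

(ii) Let $\theta$ collect the $a_j$, the $r_{jj'}$, $g$, the $\nu_\delta$ for $\delta<p$, and the $\rho_\delta$ for the positive distances that occur. Let $\Sigma(\theta)$ be the covariance of $Y(t)$, and $\widehat\Sigma=T^{-1}\sum_tY(t)Y(t)^\top$.

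We extend method LS to all of $\theta$. Put $\widehat a_j=\widehat V_j-\widehat u$ and $\widehat\nu_0=\widehat u-\widehat g$. For $\delta\ge p$, put $\widehat\rho_\delta=(\widehat C_{k,\delta}-\widehat g)/\widehat a_k$, where $k$ is a fixed region in which $\delta$ occurs.

For $1\le\delta<p$, estimate $\rho_\delta$ and $\nu_\delta+g$ by the slope and intercept of the regression of $\widehat C_{k,\delta}$ on $\widehat a_k$. The distances occurring in a connected region form an interval starting at zero. So $\delta$ occurs in two regions with different variances, and this regression is non-singular.

We have obtained $\widehat\theta=\Phi(\widehat\Sigma)$, where $\Phi$ is smooth near $\Sigma(\theta)$ and $\Phi\circ\Sigma$ is the identity near $\theta$. Thus $\widehat\theta-\theta=O_P(T^{-1/2})$, and the differential of $\Sigma$ is injective. The information matrix

$$\mathcal I_{kl}=\tfrac12\mathrm{tr}(\Sigma^{-1}\partial_k\Sigma\,\Sigma^{-1}\partial_l\Sigma)$$

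is therefore invertible.

The rest is Le Cam's one-step argument (van der Vaart, 1998, Section 5.7). The average score is

$$\dot\ell_k(\theta)=\tfrac12\mathrm{tr}\big(\Sigma^{-1}\partial_k\Sigma\,\Sigma^{-1}(\widehat\Sigma-\Sigma)\big),$$

and Taylor's formula gives $\dot\ell(\widehat\theta)=\dot\ell(\theta)-\mathcal I(\theta)(\widehat\theta-\theta)+O_P(T^{-1})$. Hence $\widetilde\theta=\widehat\theta+\mathcal I(\widehat\theta)^{-1}\dot\ell(\widehat\theta)$ satisfies $\sqrt T(\widetilde\theta-\theta)\Rightarrow\mathcal N(0,\mathcal I(\theta)^{-1})$. ∎

## Appendix C. Properties of the mixed differences

Fix a region $\mathcal R_j$. Put $f(\delta)=a_j\rho_\delta+\nu_\delta+g$ if $\delta$ occurs in it, and $f(\delta)=0$ otherwise. With $b_k=f(k)-f(k+1)$, we have the finite expansion

$$f(|y|)=\sum_{k\ge0}b_k\prod_{i=1}^d\mathbb 1\{|y_i|\le k\}.$$

Passing from $Y$ to $Z$ applies the operator $\varphi(m)\mapsto2\varphi(m)-\varphi(m+1)-\varphi(m-1)$ to each coordinate of the covariance. So whenever $Z_x$ and $Z_{x+y}$ use only voxels of $\mathcal R_j$, their covariance is

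$$\gamma(y)=\sum_{k\ge0}b_k\prod_{i=1}^d\phi_k(y_i).\tag{10}$$

Here $\phi_k(\pm k)=1$ for $k\ge1$, $\phi_0(0)=2$, $\phi_k(\pm(k+1))=-1$, and $\phi_k$ vanishes elsewhere.

In particular, $\gamma$ is even in each coordinate, and it vanishes if two of the $|y_i|$ differ by at least two. For $d\ge2$,

$$\begin{aligned}\gamma(k\mathbf 1+\mathbf e_i)&=-b_k&&(k\ge1),\\ \gamma(k\mathbf 1-\mathbf e_i)&=(-1)^{d-1}b_{k-1}&&(k\ge2),\\ \gamma(k\mathbf 1)&=b_k+(-1)^db_{k-1}&&(k\ge2).\end{aligned}\tag{11}$$

If $n_j\ge1$ and $p\le k<q$, then $b_k=a_j(\rho_k-\rho_{k+1})$, so the first line proves (5). For $d=1$, (5) is immediate.

The next result is the main step towards the Gaussian bounds.

**Proposition C.1.** *Let $\Gamma$ be the covariance matrix of $(Z_x)_{x\in E_j}$. If $d\ge3$, or if $d=2$ and $\mathcal R_j$ is a rectangle, then*

$$\mathrm{tr}\,\Gamma^2\le K_d\,f(0)^2\,n_j,$$

*where $K_d$ depends only on $d$.*

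*Proof for $d\ge3$.* We construct a second field whose long-range covariances along a diagonal are opposite to those of $Z$.

Let $H$ consist of the following ten points, padded with zeros if $d>3$:

$$\begin{gathered}(2,0,0),\ (1,1,0),\ (0,2,0),\ (1,0,1),\ (0,1,1),\\ (2,1,0),\ (1,2,0),\ (2,0,1),\ (1,1,1),\ (0,2,1).\end{gathered}$$

Exactly eleven unordered pairs of these points differ by a coordinate vector. They form two hexagons with a common edge. Every point has coordinate sum 2 or 3. Hence any difference of two points, other than $0$ and $\pm\mathbf e_i$, has both a positive and a negative coordinate.

For $x\in E_j$, put $U_x=\sum_{z\in H}Z_{x+z}$. This uses only voxels of $x+\{0,\dots,3\}^d$, which lies in $\mathcal R_j$ because $q\ge2$.

Let $k\ge2$ and $z,z'\in H$. The vector $k\mathbf 1+z-z'$ has nonnegative coordinates. Unless $z-z'$ is $0$ or $\pm\mathbf e_i$, two of them differ by at least two, so $\gamma$ vanishes there. By (11), for $x,x+k\mathbf 1\in E_j$,

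$$\mathrm{Cov}(U_x,U_{x+k\mathbf 1})=10\,\gamma(k\mathbf 1)+11\big(-b_k+(-1)^{d-1}b_{k-1}\big)=-\gamma(k\mathbf 1).$$

Let $\ell$ be a lattice line with direction $\mathbf 1$. On $E_j\cap\ell$, the sum of the covariance matrices of $Z$ and $U$ is therefore tridiagonal. Its entries are at most $101\cdot4^df(0)$ in absolute value, because $\mathrm{Var}\,Z_x\le4^df(0)$. Both matrices are positive semidefinite, so

$$\|\Gamma_{\ell,\ell}\|_{\rm op}\le303\cdot4^df(0),\tag{12}$$

where $\Gamma_{\ell,\ell'}$ is the block with rows $E_j\cap\ell$ and columns $E_j\cap\ell'$.

The same bound holds for every direction $\omega\in\{-1,1\}^d$. To see this, replace $z_i$ by $2-z_i$ in $H$ whenever $\omega_i=-1$. Since $\Gamma$ is positive semidefinite, (12) also bounds $\|\Gamma_{\ell,\ell'}\|_{\rm op}$ for any two such lines.

By (10), $\gamma$ is supported on the lines $\{(\omega_i(z_i+k))_i:k\in\mathbb Z\}$, with $\omega\in\{-1,1\}^d$ and $z\in\{0,1\}^d$. There are at most $4^d$ of them. The pairs $(x,x')$ whose difference lies on a given one form blocks $\Gamma_{\ell,\ell'}$, one for each line $\ell$ of direction $\omega$. The squared Frobenius norm of a block is at most $\#(E_j\cap\ell)\,\|\Gamma_{\ell,\ell'}\|_{\rm op}^2$. Summing gives

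$$\mathrm{tr}\,\Gamma^2\le4^d\,n_j\,\big(303\cdot4^df(0)\big)^2.\qquad∎$$

*Proof for $d=2$.* The set $E_j$ is a rectangle. Let its shorter side have $L-1\ge1$ points. At most two terms of (10) are nonzero at any $y$, and $\sum_m\phi_k(m)^2\le6$. A lag with $|y_1|,|y_2|\ge k$ is realized by at most $n_j(L-1-k)_+/(L-1)$ pairs. Hence

$$\mathrm{tr}\,\Gamma^2\le\frac{72\,n_j}{L-1}\sum_{k=0}^{L-2}(L-1-k)\,b_k^2.\tag{13}$$

The region contains an $L\times L$ square. Let $Q_0,\dots,Q_{L-1}$ be the sums of $Y$ over its columns. Put $w_k=\frac12\mathrm E(Q_k-Q_0)^2$, and let $m_k$ count the pairs $(i,i')\in\{1,\dots,L\}^2$ with $|i-i'|\le k$. Then

$$w_{k+1}-w_k=m_kb_k,\qquad w_1=Lb_0,\qquad m_k-m_{k-1}=2(L-k),\qquad m_{k+1}\le3m_k.$$

The triangle inequality in $L^2$ gives $|\sqrt{w_{k+1}}-\sqrt{w_k}|\le\sqrt{w_1}$, and so

$$m_k^2b_k^2\le2Lb_0(w_k+w_{k+1}).$$

Summation by parts gives

$$f(0)-f(L-1)=\sum_{k=0}^{L-2}\frac{w_{k+1}-w_k}{m_k}\ge2R,\qquad R:=\sum_{k=1}^{L-1}\frac{(L-k)\,w_k}{m_{k-1}m_k}.$$

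The sum in (13) is therefore at most $2Lb_0(R+3R)\le16Lf(0)^2$. ∎

## Appendix D. Risk bounds for $\widehat r^{\,\rm MD}$

*Proof of Theorem 3.* The bounds decrease in $h$ and $\kappa$, so we may take $h^2=\langle a,a\rangle$ and $\kappa=\|\beta\|$. Both are at most $K$. Let $\tau=1$ for (6), and $\tau=n^{-1/2}$ for (7) and (8). Put

$$\alpha=\frac{1+\tau/\kappa}{h\sqrt T}.$$

For (6) and (7) it suffices to bound the risk by $K\alpha$. The error never exceeds 2, so we may assume $\alpha\le1$. In particular $h\sqrt T\ge1$.

*Step 1: variances of weighted sums.* Let $F_j$ be $V_j$, $C_{j,p}$ or $D_{j,k}$. Put $\tau_F=1$ in the first two cases and $\tau_F=\tau$ in the third. We claim that for every deterministic vector $w$,

$$\mathrm{Var}\Big(\sum_j\pi_jw_jF_j(t)\Big)\le K\tau_F^2\sum_j\pi_jw_j^2.\tag{14}$$

When $\tau_F=1$, this follows from $\mathrm EF_j^2\le K$ and the Cauchy–Schwarz inequality.

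It remains to treat $D_{j,k}$ for Gaussian data. Let $\mathbf Z=(Z_x)_{x\in E_j}$ and $\mathbf Z'=(Z_{x+k\mathbf 1+\mathbf e_1})_{x\in E_j}$. Both have covariance $\Gamma$. Let $\Xi$ be their cross-covariance. The product of the covariance matrices of $(\mathbf Z,\mathbf Z')$ and $(\mathbf Z,-\mathbf Z')$ has nonnegative trace, which gives $\mathrm{tr}\,\Xi\Xi^\top\le\mathrm{tr}\,\Gamma^2$. Isserlis' formula and Proposition C.1 then yield

$$\mathrm{Var}\,D_{j,k}=\frac{\mathrm{tr}\,\Gamma^2+\mathrm{tr}\,\Xi^2}{n_j^2}\le\frac K{n_j}.$$

The covariance of $Y$ between two given regions is constant. Mixed differences from different regions are thus uncorrelated, hence independent. The variance in (14) is at most $K\sum_j\pi_j^2w_j^2/n_j=(K/n)\sum_j\pi_jw_j^2$, as claimed.

*Step 2: the statistics $S_F$.* By (2) and (5), $\mathrm EF_j$ equals $\lambda_Fa_j$ plus a term independent of $j$. The coefficient $\lambda_F$ is $1$, $\rho_p$ or $\beta_k$ respectively. With $\xi=V-\mathrm EV$ and $\zeta=F-\mathrm EF$,

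$$S_F-\lambda_Fh^2=\langle a,\widehat\zeta\rangle+\lambda_F\langle a,\widehat\xi\rangle+\frac1{T(T-1)}\sum_{s\ne t}\langle\xi(s),\zeta(t)\rangle.$$

By (14) with $w_j=a_j-\sum_l\pi_la_l$, the first two terms have $L^2$ norm at most $K(\tau_F+|\lambda_F|)h/\sqrt T$.

In the last sum, terms with different unordered pairs $\{s,t\}$ are orthogonal. Conditioning on $\xi(s)$ and using (14) gives $\mathrm E\langle\xi(s),\zeta(t)\rangle^2\le K\tau_F^2$. The last term thus has $L^2$ norm at most $K\tau_F/T\le K\tau_Fh/\sqrt T$. Therefore

$$\big\|S_F/h^2-\lambda_F\big\|_{L^2}\le K\,\frac{\tau_F+|\lambda_F|}{h\sqrt T}.\tag{15}$$

*Step 3: conclusion.* Consider the vector

$$\Theta=\Big(\frac{S_V}{h^2},\ \frac{S_C}{h^2},\ \frac{S_D}{\kappa h^2},\ \frac1\kappa\sum_l\pi_l\widehat D_l,\ \sum_l\pi_l\widehat V_l,\ \sum_l\pi_l\widehat C_{l,p},\ \widehat V_j,\ \widehat V_{j'},\ \widehat M_{jj'}\Big).$$

By (14), (15) and the fourth moment bound, $\mathrm E\|\Theta-\mathrm E\Theta\|^2\le K\alpha^2$.

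The factors $h^2$ and $\kappa$ cancel in the definitions of $\widehat\rho$ and $\widehat a_*$. So $\widehat r^{\,\rm MD}_{jj'}$ is a fixed function of $\Theta$, and this function equals $r_{jj'}$ at $\mathrm E\Theta$. At that point all coordinates are bounded by $K$, and the denominators are $1$, $\|\beta/\kappa\|^2=1$ and $\sqrt{a_ja_{j'}}\ge1$.

The function is therefore $K$-Lipschitz on a ball of radius $1/K$ around $\mathrm E\Theta$. Outside this ball the error is at most 2. In all cases,

$$|\widehat r^{\,\rm MD}_{jj'}-r_{jj'}|\le K\min\{1,\|\Theta-\mathrm E\Theta\|\}.\tag{16}$$

This proves (6) and (7).

Only the last three coordinates of $\Theta$ depend on the pair. For Gaussian data, each is an average of $T$ independent variables with sub-exponential norm at most $K$. Bernstein's inequality bounds the probability of a deviation larger than $x\le1$ by $2\exp(-Tx^2/K)$. By a union bound, the largest of these deviations over all pairs, truncated at 1, has $L^2$ norm at most $K\sqrt{(\log J)/T}$. With (16), this proves (8). ∎

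## Appendix E. Lower bounds

*Proof of Theorem 4.* We use the two-point method (Tsybakov, 2009, Chapter 2). If two laws of $Y(t)$ have Kullback–Leibler divergence $\mathrm{KL}\le1/(2T)$, then Pinsker's inequality bounds the total variation distance between the samples by $1/2$. Every estimator then has risk at least one quarter of the difference between the two values of $r_{jj'}$.

For centered Gaussian laws, let $\lambda_i$ be the eigenvalues of $\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}$. If they are all at least $-1/2$, then

$$\mathrm{KL}=\frac12\sum_i\big(\lambda_i-\log(1+\lambda_i)\big)\le\frac12\sum_i\lambda_i^2.\tag{17}$$

Since $\max_j\pi_j\le2/3$, the regions can be split into groups $G_0$ and $G_1$, each of weight in $[1/3,2/3]$. Put $a_j^0=2$ on $G_0$ and $a_j^0=2+3h$ on $G_1$. Then $a_j^0\in[2,3]$ and $\langle a^0,a^0\rangle\ge2h^2$.

Let $B_j$ be the adjacency matrix of the pairs at distance $p$ in $\mathcal R_j$, and put $\Delta=(2p+1)^d$. Then $\|B_j\|_{\rm op}\le\Delta$ and $\sum_j\mathrm{tr}\,B_j^2\le\Delta N$.

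In every model below, the local noise is white, and each $Y_i(t)$ is marginally Gaussian with variance at most $5.5$. Hence $\mathrm EY_i^4\le\mu$.

### E.1. The Gaussian term $1/(h\kappa\sqrt{NT})$

For $s\in[0,1]$, put $x_j(s)=4\kappa(a_j^0+s)/(2+s)$. On $G_0$ this does not depend on $s$. For all $j$,

$$0\le x_j(s)\le\frac1{2\Delta},\qquad |x_j(s)-x_j(0)|\le3h\kappa s.$$

Take $\sigma_\varepsilon^2=\sigma_e^2=1-s/2$ and

$$\mathrm{Cov}\,X=\frac s2\mathbf 1\mathbf 1^\top+\bigoplus_j\Big(\frac{a_j^0}2\mathbf 1\mathbf 1^\top+\frac{a_j^0+s}2I+x_j(s)B_j\Big).\tag{18}$$

This matrix is positive definite. It corresponds to $a_j=a_j^0+s$ and, for $\delta\ge1$,

$$\rho_\delta=\frac12+\frac{4\kappa}{2+s}\mathbb 1\{\delta=p\},\qquad r_{jj'}=\frac{s}{2\sqrt{(a_j^0+s)(a_{j'}^0+s)}}\ge\frac s8.$$

So the Gaussian model belongs to $\mathcal G(h,\kappa)$, and $r_{jj'}=0$ at $s=0$.

The covariance $\Sigma_s$ of $Y$ satisfies $\Sigma_0\succeq I$ and $\Sigma_s-\Sigma_0=\bigoplus_j(x_j(s)-x_j(0))B_j$. This difference has operator norm at most $1/12$. By (17), $\mathrm{KL}\le KNh^2\kappa^2s^2$. Choosing $s=K^{-1}\min\{1,1/(h\kappa\sqrt{NT})\}$, with $K$ large enough, gives the required term.

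### E.2. The Gaussian term $1/(h\sqrt T)$

Let $\chi_0$ and $\chi_1$ be the indicator vectors of the voxels in $G_0$ and $G_1$. For $s\in[0,1/2]$, take $\sigma_\varepsilon^2=1$, $\sigma_e^2=1-2s$ and

$$\mathrm{Cov}\,X=2s\,\mathbf 1\mathbf 1^\top+\chi_0\chi_0^\top+\Big(1+\frac{3h}2+3hs\Big)\chi_1\chi_1^\top+\bigoplus_ja_j^0\Big(\frac12I+2\kappa B_j\Big).$$

This matrix is positive definite. Here $a_j=(1+s)a_j^0$, and $\rho_\delta=(\frac12+s+2\kappa\mathbb 1\{\delta=p\})/(1+s)$ for $\delta\ge1$. So the model is in $\mathcal G(h,\kappa)$.

Within a group, $r_{jj'}=(\frac12+s)/(1+s)$. Across groups, $r_{jj'}=2s/((1+s)\sqrt{4+6h})$. In both cases $r_{jj'}$ exceeds its value at $s=0$ by at least $s/3$.

Moreover, $\Sigma_s-\Sigma_0=3hs\,\chi_1\chi_1^\top$ and $\Sigma_0\succeq\chi_1\chi_1^\top$. By (17), $\mathrm{KL}\le\frac92h^2s^2$. Choose $s=K^{-1}\min\{1,1/(h\sqrt T)\}$. Together with E.1, this proves the lower bound corresponding to (7).

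### E.3. The term $\sqrt{(\log J)/T}$

Start from (18) at $s=0$. For one pair of regions, replace the zero covariance between their signals by $x\in(0,1/2]$. Since $a_j^0/2\ge1$, the matrix stays positive definite. The perturbation has rank two and lies between $-x\Sigma_0$ and $x\Sigma_0$, so (17) gives $\mathrm{KL}\le x^2$.

The resulting $\binom J2$ inter-correlation matrices are at mutual distance at least $x/3$ in the maximum norm. By Fano's inequality, any rule for identifying the pair has maximal error probability at least

$$1-\frac{Tx^2+\log2}{\log\binom J2}.$$

For $J\ge4$ and $x=K^{-1}\min\{1,\sqrt{(\log J)/T}\}$, this is at least $1/2$. For $J\le3$ the term is covered by E.2. This proves the lower bound corresponding to (8).

### E.4. Bounded fourth moments

We realize (18) by a non-Gaussian signal $X=X'+X''$ with independent summands, and keep the Gaussian noises of E.1. Let $X'$ be Gaussian with covariance

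$$\frac s2\mathbf 1\mathbf 1^\top+\bigoplus_j\Big(\frac{a_j^0}2\mathbf 1\mathbf 1^\top+\Big(\frac{a_j^0+s}2-1\Big)I\Big).$$

Then the law of $X'+\varepsilon+e$ does not depend on $s$.

Draw two independent signs, one for each group, with means $\Delta x_j(s)\in[0,1/2]$. Let $\omega_j$ be the sign of the group containing region $j$. Given the signs, let $X''$ be centered Gaussian with covariance $\bigoplus_j(I+\omega_jB_j/\Delta)$. The covariance of $X$ is then (18), so the model is in $\mathcal P(h,\kappa)$.

The law of $Y$ depends on $s$ only through the law of the sign of $G_1$. By the data processing inequality and $\mathrm{KL}\le\chi^2$,

$$\mathrm{KL}\le\tfrac43(3\Delta h\kappa s)^2.$$

Choosing $s=K^{-1}\min\{1,1/(h\kappa\sqrt T)\}$ proves the lower bound corresponding to (6), and completes (i).

### E.5. Dimension one

Put $L=q+2$. Let $G_0$ consist of $m$ intervals of $L$ voxels, and $G_1$ of one interval of $m+q+1$ voxels. Each group has weight $1/2$, and $n=2m\ge N/L$.

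Keep $X'$ and the noises from E.4. Now take $X''$ Gaussian and independent across regions. On the short intervals, give it covariance $I+4\kappa B_j$. On the long interval, take it stationary and periodic with period $2L$. Its variance is one, its covariance is $x_j(s)$ at lags congruent to $\pm p$, and its covariance is zero at all other lags not divisible by $2L$.

At distances below $L$, the covariance of $X$ agrees with (18). Larger distances occur only in the long interval, where they define positive values of $\rho_\delta$. The model is thus in $\mathcal G(h,\kappa)$, with the inter-correlations of E.1.

The law of $Y$ depends on $s$ only through one period of $X''$. This is a Gaussian vector of dimension $2L$ with covariance at least $I/2$. By data processing and (17), $\mathrm{KL}\le Kh^2\kappa^2s^2$ for every $m$. The choice of $s$ made in E.4 proves (ii). ∎
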